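# Sharp convergence rates for multi-photon driven dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azouit, Sarlette and Rouchon proved that the Lindblad equation with jump operator $a^k-\alpha^k$ converges to the cat-code space, with a Lyapunov rate $k!$ that does not depend on $\alpha$. We determine the true dependence on $\alpha$, uniformly over all initial states. For $k\ge3$, the spectral gap is $(c_k+o(1))\alpha^k$, where $c_k$ is given by the zeros of explicit entire functions, and the diamond-norm mixing time has order $\alpha^{-k}$. For $k=2$, the spectrum is real, the gap is at least $\sqrt{\alpha^4+1/4}$, and this bound is exact up to $O(\alpha^{-4})$. Moreover, for $k=2$ the convergence has a cutoff at time $2\alpha^{-2}\log\alpha$.

## 1. Introduction

Let $a$ be the annihilation operator on $\ell^2(\mathbb N)$ and let $N=a^\dagger a$. For $k\ge2$ and $\alpha\ge0$, put
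$$A=a^k,\qquad \beta=\alpha^k,\qquad L=A-\beta,\qquad \mathcal L\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.$$
Write $T_t=e^{t\mathcal L}$, $\rho_t=T_t\rho$ and $T_\infty=\lim_{t\to\infty}T_t$. We study the distance to equilibrium, the mixing time and the spectral gap on the trace class:
$$d(t)=\|T_t-T_\infty\|_\diamond,\qquad t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le2\varepsilon\},$$
$$\Delta=\min\{\operatorname{Re}\lambda:\ -\lambda\in\operatorname{spec}\mathcal L\setminus\{0\}\}.$$
The positive constants $c,C$ depend only on $k$ and on any displayed subscripts.

### Previous results

Azouit, Sarlette and Rouchon [1] proved well-posedness, convergence of regular initial states to a state supported on $\ker L$, and the estimate
$$\operatorname{Tr}(L\rho_tL^\dagger)\le e^{-k!\,t}\operatorname{Tr}(L\rho L^\dagger).$$
Gondolf, Möbus and Rouzé [2] constructed the semigroup on bosonic Sobolev spaces. A trace-norm convergence estimate appears in [3, Prop. A.2]. Costa Rico, Gondolf and Möbus [4] proved instantaneous regularization and, for $k=2$, exponential convergence in the uniform topology.

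For $k=2$, Liang and Robin [5] proved $LL^\dagger\ge\max(2\alpha^2-\frac14,2)$. This bounds the gap of $L^\dagger L$. Their resolvent estimate for the block of $\mathcal L$ outside the code space holds for spectral parameter greater than $-2$. Albert, Bradlyn, Fraas and Jiang [6] observed numerically that, for $k=2$ and $\alpha>1.5$, $\Delta$ is smaller than the gap of $\frac12L^\dagger L$.

To my knowledge, no convergence rate growing with $\alpha$ has been proved for the full semigroup. Linearization at the coherent states suggests the rate $\frac12k^2\alpha^{2k-2}$. Our results show that this overestimates $\Delta$ by a factor $2$ when $k=2$, and by a factor of order $\alpha^{k-2}$ when $k\ge3$.

### New results

For $k\ge3$ and $r\in\{0,\dots,k-1\}$, define
$$h_m=\prod_{j=0}^{k-1}\sqrt{2k}\;\frac{\Gamma\big(1+\frac{km+r-j}{2k}\big)}{\Gamma\big(\frac12+\frac{km+r-j}{2k}\big)},\qquad m\ge0.\tag{1}$$
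Set $u_{-1}=0$, $u_0=1$ and $u_{m+1}=u_{m-1}+zu_m/h_m$. Define
$$J_r(z)=\lim_{j\to\infty}(u_{2j}-u_{2j+1}),\qquad c_k=\min\{\operatorname{Re}z:\ J_r(z)=0\text{ for some }r\}.$$
We will show that each $J_r$ is entire and that $0<c_k<\infty$.

**Theorem 1.** Let $k\ge3$.

(a) For all $\alpha\ge0$ and $t\ge0$,
$$e^{-C(1+\alpha^k)t}\le d(t)\le Ce^{-c(1+\alpha^k)t}.$$
In particular, $t_{\rm mix}(\varepsilon)\asymp(1+\alpha^k)^{-1}$ for each fixed $\varepsilon\in(0,\frac12)$.

(b) $\Delta/\alpha^k\to c_k$ as $\alpha\to\infty$.

**Theorem 2.** Let $k=2$.

(a) For every $\alpha>0$, the spectrum of $\mathcal L$ is real and
$$\sqrt{\alpha^4+\tfrac14}\le\Delta\le\sqrt{\alpha^4+\tfrac14}+C\alpha^{-4}.$$

(b) For every $s\ge0$,
$$\liminf_{\alpha\to\infty}d\Big(\frac{2\log\alpha-s}{\alpha^2}\Big)\ge2-Ce^{-s},\qquad 
\limsup_{\alpha\to\infty}d\Big(\frac{2\log\alpha+s}{\alpha^2}\Big)\le Ce^{-s/32}.$$
Thus $t_{\rm mix}(\varepsilon)=(2\log\alpha+O_\varepsilon(1))/\alpha^2$ as $\alpha\to\infty$, for every $\varepsilon\in(0,1)$.

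In both cases the slowest process is the escape from the origin of phase space.

## 2. Preliminaries

Put
$$H=L^\dagger L,\qquad H'=LL^\dagger=H+M,\qquad G=\tfrac12(A^\dagger-A).$$
Here $M=[A,A^\dagger]$ is a polynomial in $N$ with $M\ge k!$ and $M\asymp(N+1)^{k-1}$. The operators $H$ and $H'$ have compact resolvent, the same form domain and the same nonzero spectrum. Their eigenvectors have rapidly decreasing Fock coefficients.

Let $P$ be the projection onto $\ker L$, let $Q=1-P$, and let $E=\min\operatorname{spec}H'$. Then $H\ge EQ$ and $k!\le E\le k!+\beta^2$, the upper bound coming from the vacuum.

Operator inequalities are understood as form inequalities. "Finite" means finitely supported in the Fock basis. We use Gershgorin's bound for Hermitian band matrices:
$$X\le\operatorname{diag}\Big(X_{mm}+\sum_{j\ne m}|X_{mj}|\Big).$$

### Regularity

We have
$$\mathcal L^*X=A^\dagger XA-\tfrac12\{A^\dagger A,X\}+\beta[X,G].$$
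Take $X=(N+1)^p$ with $p\ge1$ an integer. The first two terms together are at most $-c_p(N+1)^{p+k-1}+C_p$. By Gershgorin's bound, the last is at most $C_p\beta(N+1)^{p-1+k/2}$. Young's inequality gives
$$\mathcal L^*(N+1)^p\le-c_p(N+1)^{p+k-1}+C_p(1+\alpha^2)^{p+k-1}.$$

Let $\mathcal W^p$ be the space with norm $\|(N+1)^{p/2}\rho(N+1)^{p/2}\|_1$. By [4, §2 and §3.1], which builds on [2], these inequalities have the following consequences. The closure of $\mathcal L$ on finite matrices generates a completely positive, trace-preserving semigroup. It restricts to a $C_0$-semigroup on every $\mathcal W^p$, with the finite matrices as a core, and
$$\|T_t\|_{1\to\mathcal W^p}\le C_p\big(1+\alpha^2+t^{-1/(k-1)}\big)^p.\tag{2}$$

In particular, $T_t$ is compact for $t>0$. Call $\rho$ *smooth* if it lies in every $\mathcal W^p$. Smooth trajectories are $C^1$ in every $\mathcal W^p$, which justifies the differentiations below.

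### An auxiliary semigroup

If $Lu=0$ and $Hv=\lambda v$, then
$$\mathcal L|u\rangle\langle v|=-\tfrac\lambda2|u\rangle\langle v|.\tag{3}$$
Hence $Q\rho_tQ$ and $L\rho_tL^\dagger$ depend only on $Q\rho Q$.

The bounded operator $\Lambda=L^\dagger H'^{-1}$ satisfies $L\Lambda=1$ and $\Lambda L=Q$ on the domain of $L$. Define
$$S_t\sigma=L\,T_t(\Lambda\sigma\Lambda^\dagger)L^\dagger.$$
For smooth $\rho$ we have $S_t(L\rho L^\dagger)=L\rho_tL^\dagger$. This trajectory solves $\dot\sigma=\mathcal K\sigma$, where
$$\mathcal K\sigma=L\sigma L^\dagger-\tfrac12\{H',\sigma\}=\beta[G,\sigma]+\mathcal D\sigma,\qquad 
\mathcal D\sigma=A\sigma A^\dagger-\tfrac12\{AA^\dagger,\sigma\}.\tag{4}$$
As in [1], $\operatorname{Tr}\mathcal K\sigma=-\operatorname{Tr}(M\sigma)$. Every finite $\sigma\ge0$ equals $L\rho L^\dagger$ for a finite $\rho\ge0$. By density, $S_t$ is a completely positive $C_0$-semigroup on the trace class, with $\|S_t\|\le e^{-k!\,t}$. Set
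$$\gamma=-\lim_{t\to\infty}t^{-1}\log\|S_t\|,\qquad \ell(t)=\sup_{\rho\text{ a state}}\operatorname{Tr}(Q\rho_t).$$

**Lemma 3.** The function $d$ is nonincreasing and submultiplicative, and
$$2\ell(t)\le d(t)\le4\sqrt{\ell(t)},\qquad \Delta=\min(\gamma,E/2),\qquad d(t)\ge e^{-\Delta t}.$$

*Proof.* By (2), for $t\ge1$,
$$E\,\ell(t)\le\sup_\rho\operatorname{Tr}(H\rho_t)\le C(1+\beta^2)\|S_{t-1}\|.\tag{5}$$
Let $\mathcal P\rho=P\rho P$. The gentle measurement inequality $\|\rho-P\rho P\|_1\le2\sqrt{\operatorname{Tr}Q\rho}$, applied with an ancilla, gives $\|(\mathrm{id}-\mathcal P)T_t\|_\diamond\le2\sqrt{\ell(t)}$. Since $T_s\mathcal P=\mathcal P$,
$$\|T_{t+s}-T_t\|_\diamond\le2\|(\mathrm{id}-\mathcal P)T_t\|_\diamond\le4\sqrt{\ell(t)}.\tag{6}$$
So $T_\infty$ exists and $d\le4\sqrt\ell$. Its outputs are supported on $\ker L$, so $d\ge2\ell$. Monotonicity and submultiplicativity follow from $T_tT_\infty=T_\infty T_t=T_\infty$.

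Next, Duhamel's formula gives
$$QT_t(\cdot)P=e^{-(t-1)H/2}QT_1(\cdot)P+\int_1^te^{-(t-s)H/2}Q\,LT_s(\cdot)L^\dagger P\,ds.$$
The completely positive maps $LT_s(\cdot)L^\dagger$ and $QT_s(\cdot)Q$ have diamond norms controlled by (5). Hence (6) gives $d(t)=O(e^{-\kappa t})$ for every $\kappa<\min(\gamma,E/2)$.

Conversely, $\|T_t-T_\infty\|_{1\to1}\ge e^{-Et/2}$ by (3). This norm is also at least $\ell(t)$. Since $L\rho_{t+1}L^\dagger=LT_1(Q\rho_tQ)L^\dagger$, (2) gives $\|S_{t+1}\|\le C_\alpha\ell(t)$.

Thus both norms of $T_t-T_\infty$ have exponential decay rate $\min(\gamma,E/2)$. By the spectral mapping theorem for compact semigroups, this rate is $\Delta$. Submultiplicativity then gives $d(t)\ge e^{-\Delta t}$. ∎

## 3. Capture by the code space

For the worst initial states, $\operatorname{Tr}(H\rho_t)$ starts at size $\beta^2$. Using $Q\le H/E$ would lose a power of $\alpha$. The next lemma avoids this loss.

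Assume $\alpha\ge1$. We first show that
$$M\ge\mu\big(1-2\sqrt{H'}/\beta\big),\qquad 
\mu=\begin{cases}4\alpha^2,&k=2,\\ c\,\alpha^{2k-2},&k\ge3.\end{cases}\tag{7}$$

For $k\ge3$, let $\Pi=1_{N\le\alpha^2/2}$. The operator $\Pi A^\dagger=\Pi A^\dagger\Pi$ has norm at most $\beta/2$, so $\|L^\dagger\psi\|\ge\frac\beta2\|\Pi\psi\|$. Operator monotonicity of the square root gives $\Pi\le2\sqrt{H'}/\beta$. Now use $M\ge\mu(1-\Pi)$.

For $k=2$, put $n=\alpha^2$. As in [5], $a^2+a^{\dagger2}\le2N+1$ gives
$$H'\ge(N+\tfrac12-n)^2+2N+\tfrac74.\tag{8}$$
Since $M=4N+2$, taking square roots yields
$$4n-4\sqrt{H'}\le M\le4n+4\sqrt{H'},\tag{9}$$
which implies (7).

Testing $H'\ge M$ and (7) on a ground state of $H'$ gives
$$E\ge\min(\mu/2,\beta^2/16)\ge c\,\alpha^{2k-2}.\tag{10}$$

For bounded $F$, the polar decomposition of $L$ gives $L^\dagger F(H')L=HF(H)$. Therefore
$$\mathcal L^*F(H)=L^\dagger\big(F(H)-F(H')\big)L.\tag{11}$$

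**Lemma 4.** Let $\alpha\ge1$ and $t_*=2\mu^{-1}\log\alpha$. Every smooth state satisfies
$$\operatorname{Tr}(Q\rho_{t_*})\le C\big(\beta^{-2}\operatorname{Tr}H\rho\big)^{1/4}.$$

*Proof.* Let $\eta=(\beta^{-2}\operatorname{Tr}H\rho)^{1/4}$. We may assume $0<\eta\le1$. Set
$$s(t)=\eta\beta e^{-\mu t/2},\qquad F_t(x)=\frac{\sqrt x}{s(t)+\sqrt x},\qquad m(x)=\mu(1-2\sqrt x/\beta).$$
By (7), $0\le H\le H'-m(H')$. Since $F_t$ is operator monotone and concave,
$$F_t(H)\le F_t\big(H'-m(H')\big)\le F_t(H')-m(H')F_t'(H').$$
By (11), $\mathcal L^*F_t(H)\le-Hm(H)F_t'(H)$. A direct computation gives
$$\partial_tF_t(x)-x\,m(x)F_t'(x)=\frac{\mu s}{\beta}\,\frac{x}{(s+\sqrt x)^2}\le\frac{\mu s}{\beta}.$$
Integrating in time,
$$\operatorname{Tr}\big(F_{t_*}(H)\rho_{t_*}\big)\le\frac{\sqrt{\operatorname{Tr}H\rho}}{\eta\beta}+2\eta=3\eta.$$
Finally, $s(t_*)\le\alpha^{k-1}\le C\sqrt E$ by (10), so $Q\le CF_{t_*}(H)$. ∎

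## 4. The case $k\ge3$

By (4), the formal limit of $S_{s/\beta}$ is conjugation by $e^{sG}$. However, $iG$ is not essentially self-adjoint for $k\ge3$ (see [7]), so a boundary condition at infinity is needed. We show that the dissipation selects an absorbing one. The main tool is a positive-commutator estimate in the spirit of Morawetz and Mourre.

Fix a sector $r\in\{0,\dots,k-1\}$, with basis $e_m=|km+r\rangle$. The Hilbert-space operators constructed below are direct sums over the sectors. We have $Ae_m=w_me_{m-1}$, where $w_m^2=\prod_{j<k}(km+r-j)$.

The sequence (1) is positive and strictly increasing, and $h_mh_{m-1}=w_m^2$ for $m\ge1$. By Stirling's series, $h_m/(km)^{k/2}$ has an asymptotic expansion in powers of $1/m$ with leading term $1$. In particular, $\sum1/h_m<\infty$.

For $\psi=\sum\psi_me_m$, put
$$u_m=\sqrt{h_m}\,\psi_m,\qquad \xi_m=u_m-u_{m-1},\qquad u_{-1}=h_{-1}=0.$$
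Then
$$(G\psi)_m=\tfrac12\sqrt{h_m}\,(u_{m-1}-u_{m+1}).\tag{12}$$

### 4.1 Two Lyapunov operators

Let $B_0=(N+1)^{1/4}$, and define $B_1$ by $\langle\psi,B_1\psi\rangle=\sum_m|\xi_m|^2/(m+1)$.

**Lemma 5.** There are nonnegative band matrices $Y_0,Y_1$, independent of $\beta$, such that for all sufficiently large $\beta$,
$$\mathcal K^*Y_i\le-c\beta B_i\qquad(i=0,1).$$
The operator $Y_0$ is bounded, and the entries of $Y_1$ grow at most polynomially.

*Proof.* Take $\omega(m)=1-m^{-1/4}$ for $i=0$ and $\omega(m)=m^{1/4}$ for $i=1$. Put $y_m=m^{-k/2}\omega(m)$ for $m\ge m_0$, and $y_m=y_{m_0}$ for $m<m_0$. For large $m_0$, this sequence is positive and nonincreasing. With $v_m=(m+1)^{-1/4}$, define $Y=Y_i$ by
$$\langle\psi,Y\psi\rangle=\sum y_m|\xi_m|^2+\epsilon\sum v_m|\psi_m|^2.$$
We have $\mathcal K^*Y=\beta[Y,G]+\mathcal D^*Y$, and we treat the two terms separately.

*The commutator.* For finite $\psi$, the quantity $\langle\psi,[Y,G]\psi\rangle$ is the derivative of $\langle\psi,Y\psi\rangle$ in the direction $\dot\psi=G\psi$. By (12),
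$$\dot\xi_m=-\tfrac12\big[h_m(\xi_m+\xi_{m+1})-h_{m-1}(\xi_{m-1}+\xi_m)\big].$$
Put $z_m=h_m(y_m+y_{m+1})$ and $z_{-1}=0$. The derivative of $\sum y_m|\xi_m|^2$ is
$$-\sum y_m(h_m-h_{m-1})|\xi_m|^2-\sum(y_m-y_{m+1})h_m\operatorname{Re}(\bar\xi_m\xi_{m+1})
\le-\tfrac12\sum(z_m-z_{m-1})|\xi_m|^2.$$
Without the truncation at $m_0$, we would have
$$z_m-z_{m-1}=2k^{k/2}\omega'(m)+O(\omega(m)m^{-2}).$$
Fix $m_0$ so that this is at least $\omega'(m)$ for all $m\ge m_0$. The truncation only increases the increment at $m=m_0$. For $m<m_0$, the increment is $2y_{m_0}(h_m-h_{m-1})>0$. Hence $z_m-z_{m-1}\ge c\,\omega'(m+1)$ for all $m\ge0$.

The derivative of $\sum v_m|\psi_m|^2$ is
$$-\tfrac12\sum(v_m-v_{m+1})\big(|u_m|^2+|u_{m+1}|^2-|\xi_{m+1}|^2\big).$$
Here $v_m-v_{m+1}\asymp(m+1)^{-5/4}$. For a small fixed $\epsilon>0$, the $\xi$-terms are absorbed by the preceding estimate. Since $k/2-5/4\ge1/4$, we obtain
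$$[Y_i,G]\le-c(B_0+B_i).\tag{13}$$

*The dissipative term.* The diagonal entries of $Y$ are $D_m=z_m+\epsilon v_m$. Its off-diagonal entries are $Y_{m,m-1}=-b_m$, with $b_m=y_mw_m$. Writing $\kappa=k^{k/2}$,
$$D_m=2\kappa\omega+\epsilon m^{-1/4}+O(\omega/m),\qquad b_m=\kappa\omega+O(\omega/m),$$
and the remainders have first differences $O(\omega/m^2)$. In particular, $Y_0$ is bounded.

Let $\Omega=\kappa(k\omega/m+\omega')$. The diagonal and off-diagonal entries of $\mathcal D^*Y$ are, respectively,
$$w_m^2D_{m-1}-w_{m+1}^2D_m=-(km)^k\big[2\Omega+\epsilon(k-\tfrac14)m^{-5/4}+O(\omega/m^2)\big],$$
$$\tfrac12(w_m^2+w_{m+1}^2)b_m-w_mw_{m-1}b_{m-1}=(km)^k\big[\Omega+O(\omega/m^2)\big].$$
In Gershgorin's bound the $\Omega$-terms cancel, leaving
$$-(km)^k\big[\epsilon(k-\tfrac14)m^{-5/4}+O(m^{-7/4})\big].$$
This is negative for large $m$, so $\mathcal D^*Y\le C$. Together with (13) and $B_0\ge1$, this proves the lemma. ∎

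Put $R_\beta=\beta\int_0^\infty S_t\,dt$. Integrating Lemma 5 gives, for large $\beta$ and finite $\sigma\ge0$,
$$\operatorname{Tr}(B_0R_\beta\sigma)\le C\operatorname{Tr}\sigma,\qquad 
\operatorname{Tr}(B_1R_\beta\sigma)\le C\operatorname{Tr}(Y_1\sigma).\tag{14}$$
The first bound extends to all $\sigma\ge0$ by Fatou's lemma. Since $\operatorname{Tr}S_t\sigma$ is nonincreasing, it implies
$$\|S_t\|\le C/(\beta t).\tag{15}$$

### 4.2 The limit semigroup

Suppose $\psi$ and $G\psi$ are in $\ell^2$. By (12) and $\sum1/h_m<\infty$, the limits $u_{\rm e}=\lim u_{2j}$ and $u_{\rm o}=\lim u_{2j+1}$ exist. Summation by parts gives
$$\langle\psi,G\psi'\rangle+\langle G\psi,\psi'\rangle=-\tfrac12(\bar u_{\rm e}u'_{\rm o}+\bar u_{\rm o}u'_{\rm e}).\tag{16}$$
Let $G_\pm$ be $G$ with the boundary condition $u_{\rm e}=\pm u_{\rm o}$.

Given $G\psi\in\ell^2$, equation (12) determines the odd-indexed $u_m$. It determines the even-indexed ones up to a common constant, which either boundary condition fixes. The solution satisfies $\sup|u_m|\le C\|G\psi\|$, so both $G_\pm$ have bounded inverses.

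By (16), $G_+$ is dissipative and $-G_-\subset G_+^*$. Invertibility then implies that $G_+$ generates a contraction semigroup $U_s$ and that $G_+^*=-G_-$.

Let $\mathcal C$ be the span of the finite vectors and, in each sector, the vector $f^0$ with $f^0_m=(-1)^m/\sqrt{h_m}$. Since $G_-^{-1}$ maps finite vectors into $\mathcal C$, this space is a core for $G_-$.

**Lemma 6.** The semigroup $U_s$ is exponentially stable. As $\beta\to\infty$, $R_\beta$ converges strongly on the trace class to
$$R\sigma=\int_0^\infty U_s\sigma U_s^*\,ds.$$

*Proof.* By (14), the $R_\beta$ are uniformly bounded, so it suffices to consider finite $\sigma\ge0$. The set $\{\tau\ge0:\operatorname{Tr}B_0\tau\le C\}$ is compact in trace norm. Let $\tau$ be any limit point of $R_\beta\sigma$.

Integrating (4) gives $[G,R_\beta\sigma]+\beta^{-1}\mathcal DR_\beta\sigma=-\sigma$ entrywise. Hence, for finite vectors $f,g$,
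$$\langle Gf,\tau g\rangle+\langle f,\tau Gg\rangle=\langle f,\sigma g\rangle.\tag{17}$$

Put $x_m=\sqrt{h_m}e_m-\sqrt{h_{m-1}}e_{m-1}$. The second bound in (14) and Fatou's lemma give
$$\sum_m\frac{\langle x_m,\tau x_m\rangle}{m+1}<\infty.$$
Thus $\tau^{1/2}x_{m+1}\to0$ along a subsequence, which we may take to be the same in all sectors. If $f^{0,m}$ is the truncation of $f^0$ to indices at most $m$, then (12) gives, for $m\ge1$,
$$Gf^{0,m}-Gf^0=\tfrac12(-1)^mx_{m+1}.$$
Passing to the limit along the subsequence extends (17) to $\mathcal C$, and hence to the domain of $G_+^*=-G_-$.

Apply (17) to $U_s^*f$ and $U_s^*g$ and integrate in $s$. This gives
$$\tau=U_s\tau U_s^*+\int_0^sU_{s'}\sigma U_{s'}^*\,ds'.$$
Since $\operatorname{Tr}\tau\le C\operatorname{Tr}\sigma$ for every finite $\sigma\ge0$, it follows that $\|U_s\|^2\le C/s$. So $U_s$ is exponentially stable, and letting $s\to\infty$ gives $\tau=R\sigma$. ∎

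### 4.3 Proof of Theorem 1

**Part (b).** By (14), the $R_\beta$ with $\beta$ large are collectively compact: they map the unit ball into one compact set. We use Anselone's theorem [8, Ch. 4]. If collectively compact operators $R_j$ converge strongly to $R$, then their spectra eventually lie in any given neighbourhood of $\operatorname{spec}R$, and every nonzero eigenvalue of $R$ is a limit of eigenvalues of the $R_j$. Hence the spectral radii satisfy $\operatorname{spr}R_\beta\to\operatorname{spr}R$.

To compute these radii, let $V_s$ be a completely positive contraction semigroup on the trace class, with decay rate $g\in(0,\infty]$. Put $\mathcal R=\int_0^\infty V_s\,ds$. For states $\sigma$ and $\kappa>0$,
$$\sum_{j\ge0}\kappa^j\operatorname{Tr}\mathcal R^{j+1}\sigma=\int_0^\infty e^{\kappa s}\operatorname{Tr}V_s\sigma\,ds.$$
If $\kappa<g$, the right side is bounded uniformly in $\sigma$, so $\kappa\operatorname{spr}\mathcal R\le1$. If $\kappa\operatorname{spr}\mathcal R<1$, the left side is uniformly bounded, and monotonicity of $\operatorname{Tr}V_s\sigma$ gives $g\ge\kappa$. Thus $\operatorname{spr}\mathcal R=1/g$. We conclude that
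$$\gamma/\beta\longrightarrow\gamma_\infty:=-\lim_{s\to\infty}s^{-1}\log\|U_s\|^2\in(0,\infty].$$

We now identify $\gamma_\infty$. Let $\Pi_j=1_{N\le j}$. The operator $R^*(\Pi_j)=\int_0^\infty U_s^*\Pi_jU_s\,ds$ is trace class. The first bound in (14) passes to $R$ and gives $\|R^*(1-\Pi_j)\|\to0$. So $R^*(1)$ is compact. Since $sU_s^*U_s\le R^*(1)$, the operator $U_s$ is compact for $s>0$.

The decay rate of $U_s$ is therefore determined by the eigenvalues of $G_+$. By (12), these are exactly the numbers $-z/2$ for which some $J_r(z)$ vanishes.

It remains to show that such zeros exist. The recursion defining $J_r$ gives
$$\sup_m|u_m|\le\prod_m(1+|z|/h_m)\le\exp(C|z|^{2/k}).$$
Hence the limit defining $J_r$ is locally uniform, and $J_r$ is entire of order at most $2/k<1$. It is nonconstant because $J_r'(0)=-\sum_j1/h_{2j}$. By Hadamard's factorization theorem, it has a zero.

Thus $\gamma_\infty=c_k\in(0,\infty)$. By (10), $E/\beta\to\infty$, so Lemma 3 gives $\Delta=\gamma$ for large $\alpha$. This proves (b).

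**Part (a).** Let $\alpha$ be large. By (2), every state satisfies $\operatorname{Tr}(H\rho_{1/\beta})\le C\beta^2$. By (15) and Lemma 4,
$$\ell\big((1+K)/\beta+t_*\big)\le CK^{-1/4}\qquad(K>0).$$
Since $2k-2>k$, we have $t_*\le C/\beta$. Choosing $K$ large gives $d(C/\beta)\le\frac12$, and submultiplicativity yields the upper bound. For bounded $\alpha$, the upper bound follows from (5), $\|S_t\|\le e^{-k!\,t}$ and $d\le4\sqrt\ell$.

For the lower bound, use $d(t)\ge e^{-\Delta t}$ and $\Delta\le C(1+\beta)$. The latter follows from (b) for large $\alpha$, and from $\Delta\le E/2$ for bounded $\alpha$. ∎

## 5. The two-photon spectrum

We prove Theorem 2(a). Put $n=\alpha^2>0$ and $\nu=\sqrt{n^2+1/4}$.

Let $|z)=e^{za^\dagger}|0\rangle$, and for real $x,y$ let $\rho_{xy}=|\alpha x)(\alpha y|$. Since $a|z)=z|z)$ and $a^\dagger|z)=\partial_z|z)$, we have $\mathcal L\rho_{xy}=-\mathcal A\rho_{xy}$, where
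$$\mathcal A=\tfrac12(1-x^2)(-\partial_x^2+n^2y^2)+\tfrac12(1-y^2)(-\partial_y^2+n^2x^2).$$
We work on $[-1,1]^2$. This real square is familiar from the positive-$P$ description of the parametric oscillator [9].

### An explicit comparison function

Put $u=\sqrt{1-x^2}$, $v=\sqrt{1-y^2}$ and
$$\Psi=\frac{\sqrt{uv}}{u+v}\,e^{\nu uv}.$$
On functions of $u$, we have $(1-x^2)\partial_x^2=(1-u^2)\partial_u^2-u^{-1}\partial_u$. This gives
$$\frac{(1-x^2)\partial_x^2\Psi}{\Psi}
=\nu^2x^2v^2-\nu\Big(uv+\frac{2vx^2}{u+v}\Big)-\frac3{4u^2}+\frac14+\frac u{u+v}+\frac{2x^2}{(u+v)^2}.$$
Add the symmetric expression, and use $vx^2+uy^2=(u+v)(1-uv)$ and $\nu^2-n^2=\frac14$. The result is
$$\mathcal A\Psi=(\nu+W)\Psi,\qquad 
W=\frac38\Big(\frac{x^2}{u^2}+\frac{y^2}{v^2}\Big)-\frac{x^2+y^2}{(u+v)^2}-\frac{x^2v^2+y^2u^2}{8}.\tag{18}$$
We have $W\ge0$, because $u,v\le1$ and
$$\frac{x^2+y^2}{(u+v)^2}\le\frac2{(u+v)^2}-\frac12\le\frac14\Big(\frac1{u^2}+\frac1{v^2}\Big)-\frac12=\frac14\Big(\frac{x^2}{u^2}+\frac{y^2}{v^2}\Big).$$
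Moreover, $W$ is independent of $n$, and $W=O((x^2+y^2)^2)$ at the origin.

### Reality and the lower bound

Let $-\lambda\ne0$ belong to $\operatorname{spec}\mathcal L$. By compactness, there is a bounded $X\ne0$ with $T_t^*X=e^{-\lambda t}X$. The function $F(x,y)=\operatorname{Tr}(X\rho_{xy})$ extends to a nonzero entire function, and $\mathcal AF=\lambda F$. In particular, $F$ vanishes at the four corners.

*Case 1: $F$ vanishes on the whole boundary.* Then $F$ is divisible by $u^2v^2$. Integration by parts against the measure $dx\,dy/(u^2v^2)$, for which $\mathcal A$ is symmetric, shows that $\lambda$ is real. We may therefore take $F$ real and positive somewhere in the square.

Since $F/\Psi$ tends to $0$ at the boundary, it has a positive interior maximum. At that point, by Barta's classical argument,
$$\lambda=\mathcal AF/F\ge\mathcal A\Psi/\Psi\ge\nu.$$

*Case 2: the restriction $f$ of $F$ to some edge is nonzero.* Then
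$$\tfrac12(1-x^2)(-f''+n^2f)=\lambda f,\qquad f(\pm1)=0.$$
Integration by parts again shows that $\lambda$ is real. Compare $f$ with $g=(1-x^2)^p$, where $p=\frac12+\frac1{4\nu}<1$. We have
$$\frac{(1-x^2)(-g''+n^2g)}{2g}=p(2p-1)+\frac{2p(1-p)}{1-x^2}+\frac{n^2(1-x^2)}2\ge\frac1{4\nu}+\frac{n^2}\nu=\nu,$$
using $4p(1-p)=n^2/\nu^2$ and the arithmetic–geometric mean inequality. The same maximum argument gives $\lambda\ge\nu$.

### The upper bound

Let
$$F_t(x,y)=\langle0|\,L\,T_t(\rho_{xy})L^\dagger|0\rangle=\langle0|S_t(L\rho_{xy}L^\dagger)|0\rangle.$$
This function solves $\partial_tF=-\mathcal AF$, vanishes on the boundary of the square, and has $F_0=n^2u^2v^2$. The weak parabolic maximum principle gives $F_t\ge0$.

Let $\lambda_O$ be the first Dirichlet eigenvalue of $\mathcal A$ on the disc $O=\{x^2+y^2<\frac14\}$, with eigenfunction $\phi>0$. By comparison, $F_t\ge c_ne^{-\lambda_Ot}\phi$ on $O$. Therefore $\Delta\le\gamma\le\lambda_O$.

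Fix a real $\chi\in C_c^\infty(O)$ equal to $1$ near the origin. By (18), the Rayleigh quotient of $\chi\Psi$ gives
$$\lambda_O-\nu\le\frac{\int\big[W\chi^2+\frac12(u^2\chi_x^2+v^2\chi_y^2)\big]\Psi^2\,u^{-2}v^{-2}\,dx\,dy}{\int\chi^2\Psi^2\,u^{-2}v^{-2}\,dx\,dy}.$$
The bracket is $O((x^2+y^2)^2)$. On $O$ we have $\Psi^2\asymp e^{2\nu uv}$ and $1-uv\asymp x^2+y^2$. Hence the quotient is $O(\nu^{-2})=O(\alpha^{-4})$. ∎

## 6. The two-photon cutoff

We prove Theorem 2(b). Let $n=\alpha^2$ be large, and put
$$q=a+a^\dagger,\qquad p=i(a^\dagger-a),\qquad q_\theta=q\cos\theta+p\sin\theta=e^{i\theta N}qe^{-i\theta N}.$$
Then $q^2+p^2=M$, $[q,G]=q$ and $[p,G]=-p$.

Let $\varphi=\varphi(q)$ be smooth with polynomially bounded derivatives. From $[a,\varphi]=\varphi'$ and $a^\dagger\varphi'+\varphi'a=q\varphi'-\varphi''$ we obtain
$$\begin{aligned}
A^\dagger\varphi A-\tfrac12\{A^\dagger A,\varphi\}&=-a^\dagger(q\varphi'-\varphi'')a-\tfrac12(A^\dagger\varphi''+\varphi''A),\\
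[N,[N,\varphi]]&=q\varphi'-\varphi''+A^\dagger\varphi''+\varphi''A-2a^\dagger\varphi''a,\\
\tfrac12\{M,\varphi\}&=4a^\dagger\varphi a+2(q\varphi'-\varphi'')+2\varphi.
\end{aligned}$$
Consequently,
$$A^\dagger\varphi A-\tfrac12\{A^\dagger A,\varphi\}=-\tfrac12[N,[N,\varphi]]-a^\dagger q\varphi'a+\tfrac12(q\varphi'-\varphi''),\tag{19}$$
$$\mathcal D^*\varphi=-\tfrac12[N,[N,\varphi]]-a^\dagger(q\varphi'+4\varphi)a-\tfrac32(q\varphi'-\varphi'')-2\varphi.\tag{20}$$
Both identities are covariant under rotations, and $-[N,[N,\cdot]]$ acts on $\varphi(q_\theta)$ as $\partial_\theta^2$.

### 6.1 The upper bound

For $r>0$, let $\varphi_r(x)=(1+r^2x^2)^{-1}$. Then $x\varphi_r'+4\varphi_r\ge0$, $|x\varphi_r'|\le2$ and $|\varphi_r''|\le2r^2$. Also,
$$[\varphi_r(q_\theta),G]=(\cos2\theta\;r\partial_r-\sin2\theta\;\partial_\theta)\varphi_r(q_\theta).$$
Hence (20) gives
$$\mathcal K^*\varphi_r(q_\theta)\le\big(n\cos2\theta\;r\partial_r-n\sin2\theta\;\partial_\theta+\tfrac12\partial_\theta^2\big)\varphi_r(q_\theta)+C(1+r^2).$$

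Let $\varpi\propto e^{n\cos2\theta}$ be a probability density on $\mathbb R/\pi\mathbb Z$, and set
$$Y_r=\int\varphi_r(q_\theta)\varpi(\theta)\,d\theta.$$
The terms with $\theta$-derivatives integrate to zero against $\varpi$. Since $n\int(1-\cos2\theta)\varpi\le C$,
$$\mathcal K^*Y_r\le nr\partial_rY_r+C(1+r^2).\tag{21}$$

The kernel relating the spectral representations of $q_\theta$ and $q_{\theta'}$ has constant modulus $(4\pi|\sin(\theta-\theta')|)^{-1/2}$. Using $\|\varphi_r\|_2^2\le C/r$ and $\varpi\le C\sqrt n$, we get
$$\|Y_r\|^2\le\iint\|\varphi_r(q_\theta)\varphi_r(q_{\theta'})\|_{\rm HS}\,\varpi(\theta)\varpi(\theta')\,d\theta\,d\theta'\le Cn^{1/4}/r.\tag{22}$$

For any initial state, put $\sigma_t=n^{-2}L\rho_{t+1/n}L^\dagger$. By (2),
$$\operatorname{Tr}\big((1+M/n)\sigma_t\big)\le C\qquad(t\ge0).\tag{23}$$
Fix $s\ge0$, and set $r(t)=n^{1/4}e^{s-nt}$ and $t_1=(\frac34\log n+s)/n$. Then $r(t_1)=n^{-1/2}$. By (21) and (23),
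$$\frac d{dt}\operatorname{Tr}(Y_{r(t)}\sigma_t)\le C(1+r(t)^2).$$
Integrating and using (22) at $t=0$ gives
$$\operatorname{Tr}(Y_{r(t_1)}\sigma_{t_1})\le C\big(e^{-s/2}+t_1+e^{2s}n^{-1/2}\big).$$

Since $q_\theta^2\le M$, we have $Y_{r(t_1)}\ge(1+M/n)^{-1}$. The Cauchy–Schwarz inequality and (23) now give
$$(\operatorname{Tr}\sigma_{t_1})^2\le Ce^{-s/2}+o(1),$$
uniformly in the initial state. Apply Lemma 4, in which $t_*=(\log n)/(4n)$. We obtain
$$\limsup_{n\to\infty}\ell\Big(\frac{\log n+s+1}n\Big)\le Ce^{-s/16}.$$
The upper bound follows from $d\le4\sqrt\ell$.

### 6.2 The lower bound

*First stage.* By (19) and its rotation,
$$\mathcal L^*q^2=2nq^2+p^2-1-2a^\dagger q^2a,\qquad 
\mathcal L^*p^2=-2np^2+q^2-1-2a^\dagger p^2a.$$
Thus $\mathcal L^*p^2\le q^2$, and $Z=q^2+p^2/(4n)$ satisfies $\mathcal L^*Z\le(2n+1)Z$.

Start from the squeezed vacuum with $\langle q^2\rangle=n^{-1/2}$ and $\langle p^2\rangle=n^{1/2}$. For $t\le1$, these inequalities give
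$$\operatorname{Tr}(M\rho_t)\le n^{1/2}+Cn^{-1/2}e^{2nt}.$$
Let $\Pi=1_{N\le n/2}$ and $t_2=(\frac34\log n-\frac s2)/n$. Markov's inequality gives
$$\operatorname{Tr}\big((1-\Pi)\rho_{t_2}\big)\le Ce^{-s}+o(1).\tag{24}$$

*Second stage.* Put $g(x)=(x+16n)^{-1/2}$ and $m(x)=4n+4\sqrt x$, and write $b=x+16n$. For $n\ge16$ and $x\ge0$ we have $m\le b/2$.

By (9), $H\ge H'-m(H')$. Since $g$ is operator decreasing, (11) gives $\mathcal L^*g(H)\le j(H)$, where $j(x)=x[g(x-m(x))-g(x)]$. Using $(1-y)^{-1/2}-1\le\frac y2(1+2y)$ on $[0,\frac12]$, we find
$$j(x)\le\frac m{2\sqrt b}\Big(1-\frac{16n}b\Big)\Big(1+\frac{2m}b\Big)\le\frac m{2\sqrt b}\Big(1+\frac8{\sqrt b}\Big)\le2n\,g(x)+4.$$
Since $P\le4\sqrt n\,g(H)$, Gronwall's inequality gives
$$T_t^*(P)\le4\sqrt n\,e^{2nt}\big(g(H)+2/n\big).$$

By (8), $H+16n\ge\frac12(N+\frac12-n)^2+n$. Operator monotonicity then gives $\|\Pi g(H)\Pi\|\le C/n$. At $t_3=(\frac14\log n-\frac s2)/n$, we therefore have
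$$\|\Pi\,T_{t_3}^*(P)\,\Pi\|\le Ce^{-s}.\tag{25}$$

Every $0\le X\le1$ satisfies $X\le2\Pi X\Pi+2(1-\Pi)$. Apply this to $X=T_{t_3}^*(P)$ and use (24) and (25):
$$\operatorname{Tr}(P\rho_{t_2+t_3})\le Ce^{-s}+o(1).$$
Since $t_2+t_3=(\log n-s)/n$ and $d\ge2\ell$, the lower bound follows. ∎
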